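\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\Ff}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{On the price of coin-betting for i.i.d.\ mean testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coin-betting is known to be optimal for testing a conditional mean. We determine how many observations it can waste when the data are i.i.d. For the mean of a bounded random vector in $\R^d$, every alternative that some test detects from $n\geq\log(1/\alpha)$ observations, with error probabilities $\alpha$, is detected by an explicit coin-betting strategy in $O\big(n(1+d/\log(1/\alpha))\big)$ rounds. This order is sharp in $n$, $d$ and $\alpha$, even for strategies tailored to the competing test. With infinitely many linear constraints, the loss can be total. We construct a convex hypothesis that one sequential test rejects under every alternative, in a time polynomial in the inverse total variation distance, while every test supermartingale has power at most $\alpha$ against some alternative at distance at least $1/2$. Both lower bounds come from a Bell-type inequality, which lets a sample prove that a profitable bet exists without revealing it.
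\end{abstract}

\section{Introduction}\label{sec:intro}
A popular way of testing whether bounded observations have mean $\mu$ is to bet against this value, at odds that would be fair if it were correct, and to reject it once the capital has grown enough. This \emph{coin-betting} method underlies the confidence sequences of \citet{orabona} and \citet{wsr}. Its validity only requires each observation to have \emph{conditional} mean $\mu$ given the past.

\citet{clerico25} proved that nothing better can be done for this conditional hypothesis, as every e-process is majorised by a coin-betting wealth process. \citet{clerico26} extended the result to any finite number of constraints. However, the method is very often applied to data that are modelled as i.i.d., and for this smaller hypothesis more tests are valid. \citet{clerico25} showed that coin-betting then ceases to be a complete class, and asked for a description of the remaining e-variables. We address the statistical question behind that problem: \emph{how much can these other procedures gain over betting?}

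One might expect the answer to be ``very little''. The distributions with mean $\mu$ form a convex set, and for a convex null the best growth rate against a given i.i.d.\ alternative is achieved by repeating one single-round e-variable \citep{numeraire}. Likewise, when two convex sets are tested against each other, letting the law of each observation depend on the past leaves the optimal error exponent unchanged \citep{bhlp}.

We show that this expectation is correct in fixed dimension, and wrong in general. For a given level $\alpha$, the worst-case ratio between the sample size required by betting and that of an i.i.d.\ test is of order
$$1+\frac{d}{\log(1/\alpha)}\,.$$
The upper bound (Theorems~\ref{thm:upper} and~\ref{thm:seq}) holds with an absolute constant for every bounded sample space and every interior $\mu$, and it extends to sequential competitors. In particular, for a real random variable no procedure improves on coin-betting by more than a universal factor. The lower bound (Theorem~\ref{thm:lower}) holds on an explicit polytope and, up to a factor $\log d$, on the cube $[0,1]^d$. For instance, at level $0.05$ there is, for every $d\geq3$, a mean testing problem that an i.i.d.\ test solves with $480$ observations, and for which any betting strategy needs at least $d/3$ rounds.

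In the last part of the paper we allow infinitely many linear constraints, and find that betting can fail altogether (Theorem~\ref{thm:total}). This happens in the usual minimax formulation, where all the distributions far from the null have to be detected. Earlier work, and the origin of the tools that we use, are discussed in Section~\ref{sec:persp}.

\subsection*{Notation}
We write $[k]=\{1,\dots,k\}$ and $x^t=(x_1,\dots,x_t)$. All the measures and functions are Borel. For a probability measure $P$, the laws of $n$ and of infinitely many independent draws are $P^n$ and $P^\infty$. The Hellinger affinity is $\rho(P,Q)=\int\sqrt{\mathrm dP\,\mathrm dQ}$, so that $\rho(P^n,Q^n)=\rho(P,Q)^n$. For a set of laws $\Hh$, we let $\TV(Q,\Hh)=\inf_{P\in\Hh}\sup_A|Q(A)-P(A)|$. Throughout,
$$\alpha\in(0,1/16]\qquad\text{and}\qquad L=\log(1/\alpha)\,.$$
We use Ville's inequality: a non-negative supermartingale started at $1$ ever reaches $a$ with probability at most $1/a$.

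\section{The price of betting}\label{sec:price}
Let $\X\subseteq\R^d$ be a bounded Borel set, and let $\mu$ be an interior point of its convex hull. Denote by $\Hh_\mu$ the set of laws on $\X$ with mean $\mu$. The available bets are
$$E_\lambda(x)=1+\lambda\cdot(x-\mu)\,,\qquad\lambda\in\Lambda=\{\lambda\in\R^d:E_\lambda\geq0\text{ on }\X\}\,.$$
The set $\Lambda$ is compact and convex, and it contains $0$. A \emph{coin-betting strategy} is a sequence of maps $\lambda_t:\X^{t-1}\to\Lambda$. Its wealth and its rejection time are
$$W_t=\prod_{s=1}^tE_{\lambda_s(X^{s-1})}(X_s)\,,\qquad\sigma=\inf\{t:W_t\geq1/\alpha\}\,.$$
By Ville's inequality, $P^\infty(\sigma<\infty)\leq\alpha$ for all $P\in\Hh_\mu$. The strategy \emph{detects $Q$ in $N$ rounds} if $Q^\infty(\sigma\leq N)\geq1-\alpha$.

An \emph{i.i.d.\ test with $n$ observations} is a function $\varphi:\X^n\to[0,1]$ such that $\E_{P^n}[\varphi]\leq\alpha$ for all $P\in\Hh_\mu$. Thresholding at $1/\alpha$ any e-variable for the i.i.d.\ hypothesis gives such a test. We say that $\varphi$ \emph{detects} $Q$ if $\E_{Q^n}[\varphi]\geq1-\alpha$.

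\begin{definition}[Price of betting]
We denote by $N^\star(n)$ the smallest $N$ with the following property. For each i.i.d.\ test $\varphi$ with $n$ observations, some coin-betting strategy detects in $N$ rounds every law that $\varphi$ detects.
\end{definition}

The strategy may depend on $\varphi$, but not on the law of the data. The quantity $N^\star(n)$ is unchanged by invertible affine transformations of $(\X,\mu)$.

\section{Matching an i.i.d.\ test by betting}\label{sec:upper}
We first show that a law can only be detected if a fixed bet is profitable under it. We then bound the number of rounds needed to learn a comparable bet.

\subsection{Existence of a profitable bet}
For a law $Q$ on $\X$, define
$$\kappa(Q)=\max_{\lambda\in\Lambda/2}\E_Q[1-1/E_\lambda]\in[0,1)\,.$$
Let $\lambda^\star$ be a maximiser and set $u=1-1/E_{\lambda^\star}$. As $E_{\lambda^\star}\geq1/2$, we have $|u|\leq1$.

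\begin{lemma}\label{lem:dual}
We have $\E_Q[u^2]\leq\E_Q[u]=\kappa(Q)$ and $\sup_{P\in\Hh_\mu}\rho(P,Q)\geq1-\kappa(Q)$. If an i.i.d.\ test with $n\geq L$ observations detects $Q$, then $\kappa(Q)\geq L/(5n)$.
\end{lemma}
\begin{proof}
We may take $\mu=0$. Write $w=E_{\lambda^\star}$ and $\kappa=\kappa(Q)$. The gradient of the objective at $\lambda^\star$ is $g=\E_Q[X/w^2]$. Setting $s=\lambda^\star\cdot g=\E_Q[u(1-u)]$, optimality gives $\lambda\cdot g\leq2s$ for all $\lambda\in\Lambda$. The choice $\lambda=0$ yields $s\geq0$, which is the first claim.

Fix $s'>s$ and let $z=-g/(2s')$, so that $1+\lambda\cdot z>0$ for all $\lambda\in\Lambda$. This point is in the convex hull of $\X$. Otherwise, some $v\neq0$ would satisfy $v\cdot z\leq v\cdot x$ for all $x\in\X$. As $0$ is interior to the hull, $v\cdot z<0$, and rescaling to $v\cdot z=-1$ would give an element of $\Lambda$ with $1+v\cdot z=0$. Hence $z$ is the mean of a law $P'$ on $\X$. The measure $w^{-2}Q+2s'P'$ has first moment $0$ and mass
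$$\zeta=\E_Q[(1-u)^2]+2s'=1-\E_Q[u^2]+2(s'-s)\,.$$
Its normalisation $P$ lies in $\Hh_\mu$, and $\rho(P,Q)\geq\zeta^{-1/2}\E_Q[1/w]=\zeta^{-1/2}(1-\kappa)$. Letting $s'\downarrow s$ proves the second claim.

If $\varphi$ detects $Q$, then for every $P\in\Hh_\mu$ the Cauchy--Schwarz inequality gives
$$\rho(P,Q)^n\leq\sqrt{\E_{P^n}[\varphi]\,\E_{Q^n}[\varphi]}+\sqrt{\E_{P^n}[1-\varphi]\,\E_{Q^n}[1-\varphi]}\leq2\sqrt\alpha\leq\alpha^{1/4}\,.$$
So $\kappa\geq1-e^{-L/(4n)}\geq L/(5n)$, where we used $L/n\leq1$.
\end{proof}

\subsection{Learning the bet}
Let $\hat\lambda(x^t)$ be the empirical Kelly bet, namely the maximiser of $\prod_{j\leq t}E_\lambda(x_j)$ over $\Lambda$ with the smallest Euclidean norm. It is a symmetric Borel function of $x^t$.\footnote{It is the pointwise limit, as $\eta\downarrow0$, of the unique maximiser of $\sum_j\log E_\lambda(x_j)-\eta\|\lambda\|^2$, which is continuous in $x^t$.} The next lemma bounds the total effect of leaving out one observation at a time, in terms of the dimension only.

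\begin{lemma}\label{lem:loo}
Fix $t\geq2$ and $x^t\in\X^t$. Let $w_j=E_{\hat\lambda(x^t)}(x_j)$, and let $\hat\lambda^{(i)}$ be the empirical Kelly bet computed without $x_i$. Then $E_{\hat\lambda^{(i)}}(x_i)=(1-\varepsilon_i)w_i$, where $\varepsilon_i\in[0,1]$ and $\sum_i\varepsilon_i\leq4d$.
\end{lemma}
\begin{proof}
Each maximal product is at least $1$, so its factors are positive. Fix $i$, and let $r_j=E_{\hat\lambda^{(i)}}(x_j)/w_j$ and $\varepsilon_i=1-r_i\leq1$. Differentiating each log-wealth at its maximiser, in the direction of the other maximiser, we get
$$\sum_j(r_j-1)\leq0\qquad\text{and}\qquad\sum_{j\neq i}(1/r_j-1)\leq0\,.$$
Their sum reads $\sum_{j\neq i}(r_j-1)^2/r_j\leq\varepsilon_i$. In particular, $\varepsilon_i\geq0$, and $r_j\leq3$ for $j\neq i$. Therefore
$$\sum_j(r_j-1)^2\leq3\varepsilon_i+\varepsilon_i^2\leq4\varepsilon_i\,.$$
The vector $(r_j-1)_j$ belongs to $\{(v\cdot(x_j-\mu)/w_j)_j:v\in\R^d\}$, a subspace of $\R^t$ that does not depend on $i$. If $\Pi$ is the orthogonal projection onto it, Cauchy--Schwarz gives $\varepsilon_i^2\leq\Pi_{ii}\sum_j(r_j-1)^2\leq4\Pi_{ii}\varepsilon_i$. So $\varepsilon_i\leq4\Pi_{ii}$, and the trace of $\Pi$ is at most $d$.
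\end{proof}

For an integer $M\geq1$, the \emph{half-Kelly strategy of scale $M$} plays $\lambda_t=\hat\lambda(X^{t-1})/2$ when $M<t\leq2M$, and $\lambda_t=0$ in all the other rounds.

\begin{proposition}\label{prop:kelly}
For every law $Q$ on $\X$, this strategy satisfies $\E_{Q^\infty}\big[W_{2M}^{-1/2}\big]\leq\exp\big(3d-M\kappa(Q)/8\big)$.
\end{proposition}
\begin{proof}
Let $\G_t$ be generated by the multiset $\{X_1,\dots,X_t\}$ and by $X_{t+1},\dots,X_{2M}$. These sigma-fields decrease with $t$. Fix $t\in(M,2M]$. The factor $V_t=W_t/W_{t-1}$ is $\G_{t-1}$-measurable, and $\bar u_t=\frac1t\sum_{i\leq t}u(X_i)$ is $\G_t$-measurable. Given $\G_t$, the point $X_t$ is uniform on the multiset. Thus, by Lemma~\ref{lem:loo},
$$\E[V_t^{-1}\mid\G_t]=\frac1t\sum_{i=1}^t\frac2{1+(1-\varepsilon_i)w_i}\leq\frac1t\sum_{i=1}^t\Big(\frac2{1+w_i}+2\varepsilon_i\Big)\leq\frac1t\sum_{i=1}^t\frac1{\sqrt{w_i}}+\frac{8d}t\,.$$
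Let $w_i^\star=E_{\lambda^\star}(X_i)$. We have $2/\sqrt{w_i}\leq w_i^\star/w_i+1/w_i^\star$, and $\sum_iw_i^\star/w_i\leq t$ by the optimality of $\hat\lambda(X^t)$. It follows that
$$\E[V_t^{-1}\mid\G_t]\leq1-\bar u_t/2+8d/t\leq\exp(-\bar u_t/2+8d/t)\,.$$
Set $U=\sum_{t=M+1}^{2M}\bar u_t$. Conditioning successively on $\G_{M+1},\G_{M+2},\dots,\G_{2M}$, we find
$$\E[W_{2M}^{-1}e^{U/2}]\leq e^{8d\log2}\leq e^{6d}\,.$$
On the other hand, $U=\sum_{i\leq2M}c_iu(X_i)$, with deterministic weights $c_i\in[0,1]$ that sum to $M$. As $e^{-x}\leq1-x+x^2$ for $|x|\leq1$, Lemma~\ref{lem:dual} gives $\E_Q[e^{-c_iu/2}]\leq1-c_i\kappa(Q)/4$. Hence $\E[e^{-U/2}]\leq e^{-M\kappa(Q)/4}$, and we conclude by Cauchy--Schwarz.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $d$, $\X$ and $\mu$, and every $n\geq L$,
$$N^\star(n)\leq240\,n\Big(1+\frac dL\Big)\,.$$
The bound is achieved by a half-Kelly strategy whose scale depends only on $n$, $d$ and $\alpha$.
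\end{theorem}
\begin{proof}
Take $M=\lceil5n(24d+12L)/L\rceil$, so that $2M\leq240n(1+d/L)$. If some test with $n$ observations detects $Q$, then $M\kappa(Q)\geq24d+12L$ by Lemma~\ref{lem:dual}. Proposition~\ref{prop:kelly} and Markov's inequality give $Q^\infty(W_{2M}<1/\alpha)\leq\exp(L/2+3d-M\kappa(Q)/8)\leq\alpha$.
\end{proof}

\subsection{Sequential competitors}
When the competitor is sequential, the relevant $n$ depends on the unknown $Q$. Its own stopping time can then be used to select the scale, at the cost of a slightly lower power.

\begin{theorem}\label{thm:seq}
Let $\tau\geq1$ be a stopping time with $P^\infty(\tau<\infty)\leq\alpha$ for all $P\in\Hh_\mu$. There is a coin-betting strategy such that, for every $Q$ and every $n\geq L$,
$$Q^\infty(\tau\leq n)\geq1-\alpha\qquad\Longrightarrow\qquad Q^\infty\big(\sigma\leq1000\,n(1+d/L)\big)\geq1-8\alpha\,.$$
\end{theorem}

The proof is in Appendix~\ref{app:seq}. The theorem applies to mean estimation by letting $\tau$ be the first time at which a confidence sequence excludes $\mu$. For $d=1$, any confidence sequence valid under i.i.d.\ sampling is thus matched, in this sense, by a coin-betting one that is slower by at most a universal factor.

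\section{Sharpness of the bound}\label{sec:lower}
We now construct alternatives under which a profitable bet is hard to learn, although its existence is easy to verify. The bet depends on a hidden vector $\theta$. Each observation discloses one entry of $\theta$, together with a key. The keys convince the statistician that the entries all come from one vector, but they carry no information on the entries not yet seen.

\subsection{A certificate that reveals nothing}
Let $\Ff$ be the field with $q$ elements, with $q$ prime, and let $I$ be a set with $D\geq1$ elements. A \emph{token} is a triple $(i,b,r)\in I\times\Ff\times\Ff^I$ with $r_i=0$. We call $i$ its index, $b$ its label and $r$ its key. It \emph{follows} $\theta\in\Ff^I$ if $b=\theta_i$. Two tokens $(i,b,r)$ and $(j,b',r')$ \emph{agree} if
$$i=j\text{ and }b=b'\,,\qquad\text{or}\qquad i\neq j\text{ and }r_j+r'_i=bb'\,.$$
The second condition is the winning rule of the CHSH game \citep{chsh,buhrman}. It exposes inconsistent labels long before any index is observed twice.

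\begin{lemma}\label{lem:bell}
Let $Z_1,\dots,Z_m$ be i.i.d., each being either a token or a symbol $*$. Assume that, for every $\theta\in\Ff^I$, the probability that $Z_1$ is a token following $\theta$ is at most $1-\varepsilon$. Then the probability that $Z_1,\dots,Z_m$ are pairwise agreeing tokens is at most $\frac2{\sqrt3}e^{-\varepsilon m/8}$.
\end{lemma}
\begin{proof}
Independently for each $k$, draw a conditionally independent copy $\tilde Z_k$ of $Z_k$ given its index, with $\tilde Z_k=*$ if $Z_k=*$. Call $k$ \emph{bad} if $Z_k=*$, or if $Z_k$ and $\tilde Z_k$ have different labels. Let $p(i,b)$ be the probability of index $i$ and label $b$. The probability that $k$ is not bad is at most $\sum_i\max_bp(i,b)\leq1-\varepsilon$.

Condition on the unordered pairs $\{Z_k,\tilde Z_k\}$. These determine the number $K$ of bad positions, and each $Z_k$ is now an independent uniform choice from its pair. We may assume that no $*$ occurs, as otherwise the event of interest is impossible. For two bad positions, at least one of the four possible choices gives disagreeing tokens. This is clear if the two indices coincide. If they differ, let $b\neq\tilde b$ and $b'\neq\tilde b'$ be the labels in the two pairs. In the alternating sum of the four agreement equations the keys cancel, leaving $0=(b-\tilde b)(b'-\tilde b')$, which is false.

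Splitting the bad positions into disjoint couples, we bound the conditional probability of pairwise agreement by $(3/4)^{\lfloor K/2\rfloor}\leq\frac2{\sqrt3}(\sqrt3/2)^K$. Since $1-\sqrt3/2\geq1/8$, we have $\E[(\sqrt3/2)^K]\leq(1-\varepsilon/8)^m$.
\end{proof}

Now let $\theta\in\Ff^I$ be random. Given $\theta$, draw $R$ uniformly among the matrices in $\Ff^{I\times I}$ with zero diagonal that satisfy
\begin{equation}\label{eq:box}
R_{ij}+R_{ji}=\theta_i\theta_j\qquad\text{for all }i\neq j\,.
\end{equation}
Writing $R_i$ for the $i$-th row, the tokens $(i,\theta_i,R_i)$ agree pairwise. Each pair of indices shares one of the boxes of \citet{pr}, and the next lemma is their no-signalling property. We write $\theta_S=(\theta_i)_{i\in S}$.

\begin{lemma}\label{lem:hide}
For every $S\subseteq I$, the rows $(R_i)_{i\in S}$ are conditionally independent of $\theta$ given $\theta_S$.
\end{lemma}
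\begin{proof}
Given $\theta$, the couples $(R_{ij},R_{ji})$ are independent across unordered pairs $\{i,j\}$. If both indices are in $S$, the law of the couple depends only on $\theta_S$. If just one is, the rows in $S$ contain a single entry of the couple, which is uniform on $\Ff$.
\end{proof}

\subsection{From certificates to lower bounds}
Let $\X_0\subseteq\R^{d-1}$ be compact and convex, with an interior point $\mu_0$. We take $\X=\X_0\times[-1,1]$ and $\mu=(\mu_0,0)$. Consider a map $f:I\times\Ff\to\X_0$, a prior for $\theta$, a number $\varepsilon\in(0,1]$, and a family $\Ss$ of subsets of $I$ that is closed under taking subsets. We need three conditions.
\begin{itemize}
\item[(A)] For every $\theta\in\Ff^I$, some non-negative affine function $w$ on $\X_0$ satisfies $w(\mu_0)\leq1-\varepsilon$ and $w(f(i,\theta_i))\geq1$ for all $i\in I$.
\item[(B)] For every $S\in\Ss$, the point $\bar f_S=\frac1D\sum_i\E[f(i,\theta_i)\mid\theta_S]$ satisfies $(D+1)\mu_0-D\bar f_S\in\X_0$ almost surely.
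\item[(C)] Suppose that each of $N$ independent rounds produces a uniform index with probability $\gamma$, and nothing otherwise. Whenever $N\gamma\leq D/4$, the set of indices produced is in $\Ss$ with probability at least $1/2$.
\end{itemize}
Condition (A) provides a good bet to a player who knows $\theta$. By (B), knowing only $\theta_S$ is almost useless, and by (C) it takes long to know more.

\begin{proposition}\label{prop:red}
Under (A), (B) and (C), we have $N^\star(n)\geq\frac{\varepsilon n}{120}(1+D/L)$ for all $n\geq40L/\varepsilon$.
\end{proposition}
\begin{proof}
Fix an injection $\iota$ from the tokens into $(0,1]$. Represent the token $(i,b,r)$ by the two points $(f(i,b),\pm\iota(i,b,r))$, and read every other point of $\X$ as $*$. Let $m=\lceil9L/\varepsilon\rceil\leq10L/\varepsilon$ and $\gamma=2m/n\leq1/2$. Under the alternative $Q_{\theta,R}$, an observation equals $\mu$ with probability $1-\gamma$. Otherwise it represents $(i,\theta_i,R_i)$, with a uniform index $i$ and an independent fair sign.

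\emph{The i.i.d.\ test.} Reject if at least $m$ of the $n$ observations differ from $\mu$, and the first $m$ of these are pairwise agreeing tokens. Let $P\in\Hh_\mu$, and assume that it is not concentrated at $\mu$ (in which case the test never rejects). Given their positions, the observations different from $\mu$ are i.i.d.\ from $P(\,\cdot\mid X\neq\mu)$, which still has mean $\mu$. By (A) and Markov's inequality, Lemma~\ref{lem:bell} applies to this law. So the level is at most $\frac2{\sqrt3}e^{-9L/8}\leq\alpha$. Under $Q_{\theta,R}$, the test fails only if a binomial variable with mean $2m$ is smaller than $m$. By Chernoff's bound, this has probability at most $e^{-m/4}\leq\alpha$. Hence the test detects every $Q_{\theta,R}$.

\emph{The betting strategies.} Suppose that a strategy detects every $Q_{\theta,R}$ in $N$ rounds. Its wealth stays at $1$ as long as all the observations equal $\mu$. Thus $(1-\gamma)^N\leq\alpha$, and $N\geq L/(2\gamma)$.

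We claim that also $N>D/(4\gamma)$. Assume the contrary. Draw $\theta$ from the prior, $R$ as in \eqref{eq:box}, and the data from $Q_{\theta,R}^\infty$. Let $S_t$ be the set of indices seen in the first $t$ rounds. The indices and the signs are independent of $(\theta,R)$, so Lemma~\ref{lem:hide} gives
$$\E[X_{t+1}\mid X^t]=(1-\gamma)\mu+\gamma(\bar f_{S_t},0)\,.$$
If $S_t\in\Ss$ and $\lambda\in\Lambda$, then by (B) the affine function $E_\lambda$ is non-negative at $(D+1)\mu-D(\bar f_{S_t},0)$. This means that $E_\lambda((\bar f_{S_t},0))\leq1+1/D$, and so
$$\E[W_{t+1}\mid X^t]\leq(1+\gamma/D)W_t\qquad\text{on }\{S_t\in\Ss\}\,.$$
Therefore $(1+\gamma/D)^{-t}W_t$, stopped when $S_t$ leaves $\Ss$, is a supermartingale. By Ville's inequality and (C),
$$\Pp(\sigma\leq N)\leq\alpha e^{N\gamma/D}+\Pp(S_N\notin\Ss)\leq e^{1/4}\alpha+1/2<1-\alpha\,.$$
The left side is an average of the powers $Q_{\theta,R}^\infty(\sigma\leq N)$, which is a contradiction. The two bounds on $N$ together give $N\geq(L+D)/(6\gamma)\geq\varepsilon n(1+D/L)/120$.
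\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\geq3$.
\begin{enumerate}
\item[(a)] There are a polytope $\X\subseteq\R^d$ and an interior point $\mu$, depending only on $d$, such that
$$N^\star(n)\geq\frac n{480}\Big(1+\frac{d-2}L\Big)\qquad\text{for all }n\geq160L\,.$$
\item[(b)] For $\X=[0,1]^d$ there is an interior point $\mu$, depending only on $d$, such that
$$N^\star(n)\geq\frac{n}{C\log d}\Big(1+\frac dL\Big)\qquad\text{for all }n\geq CL\log d\,,$$
where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), take $q=2$, $D=d-2$ and $I=[D]$. With $e_i$ the $i$-th basis vector of $\R^D$, let
$$\X_0=\{(h,v)\in\R\times\R^D:\|v\|_1\leq h\leq D+1\}\,,\qquad\mu_0=(1,0)\,,\qquad f(i,b)=\tfrac23\big(1,(-1)^be_i\big)\,.$$
Let the prior be uniform, and let $\Ss=\{S:|S|\leq D/2\}$. The function $w(h,v)=\frac34\big(h+\sum_i(-1)^{\theta_i}v_i\big)$ gives (A) with $\varepsilon=1/4$. For $S\in\Ss$, we have $\bar f_S=(2/3,v)$ with $\|v\|_1=2|S|/(3D)\leq1/3$. So $(D+1)\mu_0-D\bar f_S=(1+D/3,-Dv)\in\X_0$, which is (B). Finally, (C) is Markov's inequality, and Proposition~\ref{prop:red} applies. The construction for (b) is in Appendix~\ref{app:cube}.
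\end{proof}

Storing the token in a single real coordinate is only a convenience. The same proof works with an injection $\iota$ into the non-zero points of the coarse grid $\{0,1/q,\dots,1\}^{D+1}$, which at most doubles the dimension. Thus, the gap does not depend on reading far decimal digits of the data.

\section{Beyond finitely many constraints}\label{sec:total}
For a general set $\Hh$ of laws on a space $\Z$, a \emph{betting strategy} picks at each round, measurably in the past, a non-negative function $E_t$ with $\sup_{P\in\Hh}\E_P[E_t]\leq1$. Its wealth is $W_t=\prod_{s\leq t}E_s(Z_s)$, and $\sigma$ is defined as before. Theorem~\ref{thm:lower} leaves room for two hopes: that for a convex null betting always succeeds eventually, and that it stays competitive when \emph{all} the distant alternatives must be detected. Both are false.

\begin{theorem}\label{thm:total}
There are a compact metrisable space $\Z$, a convex set $\Hh$ of laws on $\Z$, closed in total variation, and an absolute constant $C$, such that the following holds for every $\alpha$.
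\begin{enumerate}
\item[(a)] Some stopping time $\tau$ satisfies $P^\infty(\tau<\infty)\leq\alpha$ for all $P\in\Hh$, and $Q^\infty(\tau<\infty)=1$ for all $Q\notin\Hh$. Moreover, whenever $\TV(Q,\Hh)\geq\varepsilon>0$,
$$Q^\infty\big(\tau\leq C(\varepsilon^{-4}+L\varepsilon^{-2})\big)\geq1-\alpha\,.$$
\item[(b)] For every betting strategy, there is $Q$ with $\TV(Q,\Hh)\geq1/2$ and $Q^\infty(\sigma<\infty)\leq\alpha$.
\end{enumerate}
\end{theorem}

The idea is to certify the keys in the same way as the labels, and to iterate this for ever.

\subsection{The hypothesis}
Let $\A_0$ be the set of finite binary strings, and let $\A_{k+1}$ be the disjoint union of $\A_0$ and $\A_k\times\A_k\times\{0,1\}^2$. These sets increase with $k$. We call the elements of the countable set $\A=\bigcup_k\A_k$ \emph{questions}. A point $z\in\{0,1,*\}^\A$ \emph{answers} $e$ if $z_e\neq*$. Sums of bits are taken modulo $2$. Let $\Z$ be the set of the points that obey the following rules for all $e,f\in\A$ and $b,b'\in\{0,1\}$.
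\begin{itemize}
\item[(R1)] If $z_e=b$, then $z$ answers $(e,f,b,0)$ and $(e,f,b,1)$, and these two answers sum to $b$.
\item[(R2)] If $z_f=b'$, then $z$ answers $(e,f,0,b')$ and $(e,f,1,b')$, and these two answers sum to $0$.
\end{itemize}
Each rule involves at most three coordinates, so $\Z$ is compact in the product topology. Two points \emph{conflict} if they both answer some question, and do so differently. For $\eta\in\{0,1\}^\A$, let
$$C_\eta=\{z\in\Z:z_e\in\{\eta_e,*\}\text{ for all }e\in\A\}\,.$$
A subset of $\Z$ is conflict-free if, and only if, it is contained in some $C_\eta$. We define
$$\omega(P)=\sup_\eta P(C_\eta)\,,\qquad\Hh=\{P:\omega(P)\leq1/2\}\,.$$
This hypothesis is given by the linear constraints $P(C_\eta)\leq1/2$, so it is convex and closed in total variation.

\begin{lemma}\label{lem:square}
If two points conflict, the set of the points that conflict with neither of them is conflict-free.
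\end{lemma}
\begin{proof}
Otherwise, there are questions $e,f$ and points $z^0,z^1,y^0,y^1$, with $z^b_e=b$ and $y^{b'}_f=b'$, such that no $z^b$ conflicts with any $y^{b'}$. By the rules, $z^b$ and $y^{b'}$ both answer $(e,f,b,b')$, necessarily with the same bit. The sum of these four bits is $1$ by (R1), and $0$ by (R2).
\end{proof}

As a consequence, $\omega$ can be estimated at a uniform rate. Let $\omega_n$ be the largest fraction of $Z_1,\dots,Z_n$ that lies in a single $C_\eta$. The next lemma is proved in Appendix~\ref{app:omega}.

\begin{lemma}\label{lem:omega}
For every law $Q$ on $\Z$, all integers $n\geq2$ and $k\geq1$, and every $s>0$,
$$Q^n\big(\omega_n>\omega(Q)+2/k+k/n+s\big)\leq n^ke^{-2ns^2}\,,\qquad Q^n\big(\omega_n<\omega(Q)-s\big)\leq e^{-2ns^2}\,.$$
\end{lemma}

\subsection{Alternatives that always look null}
Let $(\theta_e)_{e\in\A_0}$ and $(\xi_{e,f})_{e,f\in\A}$ be independent fair bits. Extend $\theta$ to $\A$ by the recursion
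$$\theta_{(e,f,b,b')}=\xi_{e,f}+\theta_e(\theta_f+b')\,.$$
For an infinite binary sequence $a$, let $\A(a)$ be the smallest set of questions that contains all the prefixes of $a$ and is closed under the following operations, for all $e,f,b,b'$:
$$e\in\A(a)\implies(e,f,\theta_e,b')\in\A(a)\,,\qquad f\in\A(a)\implies(e,f,b,\theta_f)\in\A(a)\,.$$
Let $z(a)$ equal $\theta$ on $\A(a)$ and $*$ elsewhere. This point is in $\Z$, as the two answers in (R1) sum to $\theta_e$, and the two answers in (R2) both equal $\xi_{e,f}$. We denote by $Q_\theta$ the law of $z(a)$, given $\theta$, when $a$ is a sequence of independent fair bits. Since $Q_\theta(C_\theta)=1$, we have $\TV(Q_\theta,\Hh)\geq1/2$.

\begin{lemma}\label{lem:pred}
Draw $\theta$ as above, and then $(Z_t)_{t\geq1}$ from $Q_\theta^\infty$. For every $t\geq0$, the conditional law $P_t$ of $Z_{t+1}$ given $Z^t$ satisfies $\omega(P_t)=0$ almost surely.
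\end{lemma}
\begin{proof}
Let $O_k$ be the collection of the restrictions of $Z_1,\dots,Z_t$ to $\A_k$. We first show that the law of $O_{k+1}$ given $(\theta|_{\A_k},O_k)$ depends on $O_k$ only. The questions in $\A_{k+1}\setminus\A_k$ come in groups of four, indexed by pairs $(e,f)\in\A_k^2$. The bits $\xi_{e,f}$ of these groups are independent of each other and of $(\theta|_{\A_k},O_k)$, and $O_k$ determines which observations answer which of the four questions. An observation that answers $e$ reports $(\xi_{e,f}+\theta_e\theta_f)+\theta_eb'$ for $b'=0,1$, while one that answers $f$ reports $\xi_{e,f}$.

If both $e$ and $f$ are answered somewhere in $O_k$, then $O_k$ determines $\theta_e$ and $\theta_f$, and the reports are a known function of the fair bit $\xi_{e,f}$. The same holds if only $f$ is answered. If only $e$ is answered, they are a known function of the fair bit $\xi_{e,f}+\theta_e\theta_f$. If neither is, nothing is reported. This proves the claim.

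By induction, the law of $\theta|_{\A_0}$ given $O_k$ is the same for all $k$. By martingale convergence, it is also the law given $Z^t$. Write $Z_s=z(a_s)$. As $O_0$ reveals exactly $a_1,\dots,a_t$ and the values of $\theta$ on their prefixes, the other entries of $\theta|_{\A_0}$ remain independent fair bits given $Z^t$. The sequence $a_{t+1}$ is independent of everything else, and almost surely differs from $a_1,\dots,a_t$. So, under $P_t$, the answers to all but finitely many of its prefixes are independent fair bits. They cannot match any fixed $\eta$ with positive probability. This describes the marginal of $P_t$ on $\A_0$ outside a single null set of histories, so the conclusion holds for all $\eta$ simultaneously.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
By Lemma~\ref{lem:pred}, $P_t\in\Hh$ almost surely. The wealth of any betting strategy is thus a supermartingale under the mixture of the laws $Q_\theta^\infty$. By Ville's inequality, the average of $Q_\theta^\infty(\sigma<\infty)$ is at most $\alpha$, and (b) follows.

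For (a), let
$$k_n=\lceil n^{1/3}\rceil\,,\qquad s_n=\sqrt{\frac{(k_n+2)\log n+L}{2n}}\,,\qquad r_n=\frac2{k_n}+\frac{k_n}n+s_n\,,$$
and let $\tau$ be the first $n\geq2$ with $\omega_n>1/2+r_n$. By Lemma~\ref{lem:omega}, the level is at most $\sum_{n\geq2}\alpha/n^2\leq\alpha$, and $Q^\infty(\tau>n)\leq\alpha/n^2$ whenever $\omega(Q)\geq1/2+2r_n$. Since $r_n=O(n^{-1/4}+\sqrt{L/n})$, every $Q\notin\Hh$ is rejected almost surely.

It remains to compare $\omega$ with the total variation distance. For $Q\notin\Hh$, let $p=1/(2\omega(Q))$. As $\omega(P_0)=0$, the law $pQ+(1-p)P_0$ is in $\Hh$. So $\TV(Q,\Hh)\leq1-p\leq2\omega(Q)-1$. If $\TV(Q,\Hh)\geq\varepsilon$, it is then enough that $r_n\leq\varepsilon/4$, which holds for some $n\leq C(\varepsilon^{-4}+L\varepsilon^{-2})$.
\end{proof}

Part (b) covers every non-negative process $(W_t)_{t\geq0}$, with $W_0=1$, that is a supermartingale in the data filtration under all $P^\infty$ with $P\in\Hh$. Indeed, fix a history $z^t$ and let $P'\in\Hh$ be the average of $P_0$ and of its empirical measure. For $P\in\Hh$ and $\delta\in(0,1)$, this history has positive probability under i.i.d.\ draws from $(1-\delta)P+\delta P'$. Letting $\delta\downarrow0$ gives $\E_P[W_{t+1}(z^t,\cdot)]\leq W_t(z^t)$, so $W$ is the wealth of a betting strategy.

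\section{Perspectives}\label{sec:persp}
By the complete class theorems of \citet{clerico25,clerico26}, any sequential test of the conditional mean is dominated by coin-betting. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore also measure what the i.i.d.\ assumption is worth in mean testing. It saves at most a factor of order $1+d/\log(1/\alpha)$ in sample size, and there are problems where it saves that much. We do not give a pointwise description of the i.i.d.\ e-variables, which is the form in which the question was raised by \citet{clerico25}.

For one-dimensional means, \citet{vlassis} and \citet{zhu} have recently established the validity of tests that exploit more than the conditional hypothesis. The latter work also shows that the Hellinger distance governs asymptotic detectability, and Lemma~\ref{lem:dual} is in the same classical line \citep{lecam}. Theorem~\ref{thm:upper} limits the advantage of any such test to a constant factor. Betting with the empirical Kelly fraction goes back at least to \citet{wsr}. The regret bounds for universal portfolios \citep{cover} would give Theorem~\ref{thm:upper} with an additional logarithm. To avoid it, we combined a leave-one-out argument based on leverages, in the spirit of \citet{forster}, with the reverse martingale technique of \citet{aden}.

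It is known that test supermartingales can be powerless when other tests are not. This occurs for exchangeability against dependent data \citep{fork}, and for the non-convex hypothesis of log-concavity \citep{gangrade}. In those examples, no profitable single-round bet exists. In Theorem~\ref{thm:total}, the bet $2\cdot\mathbf 1_{C_\theta}$ doubles the capital at every round under $Q_\theta$, and the only obstacle is that it cannot be learnt. \citet{ramdas26} shows that, in i.i.d.\ models, a power-one test can always be obtained from a supermartingale that reads the data in blocks, provided that such a test exists at all. Our example shows that the blocks cannot be dispensed with, even for a convex null.

The algebraic devices in Sections~\ref{sec:lower} and~\ref{sec:total} are borrowed from the study of non-locality \citep{chsh,pr,buhrman}. An i.i.d.\ null behaves as a local strategy and obeys the Bell inequality, whereas a null with memory can imitate a no-signalling box. The search for a structure where each coordinate is unpredictable from the others, but no two can be changed independently, was suggested by the separation of the DS and Natarajan dimensions in \citet{brukhim}. Lemma~\ref{lem:omega} uses the clique-testing argument of \citet{ggr}, together with a standard property of graphs without induced four-cycles \citep[see][]{ghs}.

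Finally, our lower bounds are worst-case statements, proved with alternatives built for the purpose. They do not imply that betting is inefficient for alternatives separated from $\mu$ in a standard norm. The order of $N^\star(n)$ for particular geometries, such as the Euclidean ball or the cube with $\mu$ at its centre, remains open.

\begin{thebibliography}{99}\small
\bibitem[Aden-Ali et al.(2023)]{aden} I.~Aden-Ali, Y.~Cherapanamjeri, A.~Shetty and N.~Zhivotovskiy. Optimal PAC bounds without uniform convergence. \emph{FOCS}, 2023.
\bibitem[Brand\~ao et al.(2020)]{bhlp} F.~Brand\~ao, A.~Harrow, J.~Lee and Y.~Peres. Adversarial hypothesis testing and a quantum Stein's lemma for restricted measurements. \emph{IEEE Trans.\ Inf.\ Theory} 66, 2020.
\bibitem[Brukhim et al.(2022)]{brukhim} N.~Brukhim, D.~Carmon, I.~Dinur, S.~Moran and A.~Yehudayoff. A characterization of multiclass learnability. \emph{FOCS}, 2022.
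\bibitem[Buhrman and Massar(2005)]{buhrman} H.~Buhrman and S.~Massar. Causality and Tsirelson's bounds. \emph{Phys.\ Rev.\ A} 72, 2005.
\bibitem[Clauser et al.(1969)]{chsh} J.~Clauser, M.~Horne, A.~Shimony and R.~Holt. Proposed experiment to test local hidden-variable theories. \emph{Phys.\ Rev.\ Lett.} 23, 1969.
\bibitem[Clerico(2025)]{clerico25} E.~Clerico. On the optimality of coin-betting for mean estimation. \emph{Int.\ J.\ Approx.\ Reason.}, 2025.
\bibitem[Clerico(2026)]{clerico26} E.~Clerico. Sequential testing of conditionally constrained hypotheses. arXiv:2606.06769, 2026.
\bibitem[Cover and Ordentlich(1996)]{cover} T.~Cover and E.~Ordentlich. Universal portfolios with side information. \emph{IEEE Trans.\ Inf.\ Theory} 42, 1996.
\bibitem[Forster and Warmuth(2002)]{forster} J.~Forster and M.~Warmuth. Relative expected instantaneous loss bounds. \emph{J.\ Comput.\ Syst.\ Sci.} 64, 2002.
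\bibitem[Gangrade et al.(2023)]{gangrade} A.~Gangrade, A.~Rinaldo and A.~Ramdas. A sequential test for log-concavity. arXiv preprint, 2023.
\bibitem[Goldreich et al.(1998)]{ggr} O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. \emph{J.\ ACM} 45, 1998.
\bibitem[Gy\'arf\'as et al.(2002)]{ghs} A.~Gy\'arf\'as, A.~Hubenko and J.~Solymosi. Large cliques in $C_4$-free graphs. \emph{Combinatorica} 22, 2002.
\bibitem[Larsson et al.(2025)]{numeraire} M.~Larsson, A.~Ramdas and J.~Ruf. The numeraire e-variable and reverse information projection. \emph{Ann.\ Statist.} 53, 2025.
\bibitem[Le Cam(1973)]{lecam} L.~Le Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann.\ Statist.} 1, 1973.
\bibitem[Orabona and Jun(2024)]{orabona} F.~Orabona and K.-S.~Jun. Tight concentrations and confidence sequences from the regret of universal portfolio. \emph{IEEE Trans.\ Inf.\ Theory} 70, 2024.
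\bibitem[Popescu and Rohrlich(1994)]{pr} S.~Popescu and D.~Rohrlich. Quantum nonlocality as an axiom. \emph{Found.\ Phys.} 24, 1994.
\bibitem[Ramdas(2026)]{ramdas26} A.~Ramdas. A complete characterization of sequential testability and change detectability in i.i.d.\ models. arXiv:2609.05752, 2026.
\bibitem[Ramdas et al.(2022)]{fork} A.~Ramdas, J.~Ruf, M.~Larsson and W.~Koolen. Testing exchangeability: fork-convexity, supermartingales and e-processes. \emph{Int.\ J.\ Approx.\ Reason.} 141, 2022.
\bibitem[Vlassis and Thomas(2026)]{vlassis} N.~Vlassis and P.~Thomas. An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415, 2026.
\bibitem[Waudby-Smith and Ramdas(2024)]{wsr} I.~Waudby-Smith and A.~Ramdas. Estimating means of bounded random variables by betting. \emph{J.\ R.\ Stat.\ Soc.\ B} 86, 2024.
\bibitem[Zhu and Duchi(2026)]{zhu} Y.~Zhu and J.~Duchi. Finite-sample nonparametric mean tests: leave-one-out duality and asymptotic optimality. arXiv:2609.05360, 2026.
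\end{thebibliography}

\appendix
\section{Deferred proofs}
\subsection{Proof of Theorem~\ref{thm:seq}}\label{app:seq}
The strategy does not bet until time $\tau$. It then splits its capital into the shares $\pi_k=1/((k+1)(k+2))$, for $k\geq0$. The $k$-th share runs the half-Kelly strategy of scale $2^k\tau$ on the data that follow $\tau$. This is a coin-betting strategy, whose bet is the wealth-weighted average of the individual bets.

Let $Q^\infty(\tau\leq n)\geq1-\alpha$ and $\kappa=\kappa(Q)$. By Lemma~\ref{lem:dual}, $\kappa\geq L/(5n)$. We first check that $\tau$ is unlikely to be very small. Let $m$ be the largest integer strictly below $\alpha/\kappa$, and let $A=\{\tau\leq m\}$. For all $P\in\Hh_\mu$, data processing for the Hellinger distance gives
$$\big(\sqrt{Q^\infty(A)}-\sqrt{P^\infty(A)}\big)^2\leq2\big(1-\rho(P,Q)^m\big)\leq2m\big(1-\rho(P,Q)\big)\,.$$
So, by Lemma~\ref{lem:dual}, $Q^\infty(A)\leq(\sqrt\alpha+\sqrt{2m\kappa})^2\leq6\alpha$. The event $\{\alpha/\kappa\leq\tau\leq n\}$ thus has probability at least $1-7\alpha$.

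Work on this event, conditionally on the data up to $\tau$. Let $k\geq0$ be the first integer for which $x=2^k\tau\kappa\geq48(d+L)$. Then $1/\pi_k\leq3\cdot2^k\leq3x/\alpha$. By Proposition~\ref{prop:kelly} and Markov's inequality, the probability that the $k$-th share ends below $1/\alpha$ is at most
$$(\pi_k\alpha)^{-1/2}e^{3d-x/8}\leq\alpha^{-1}\sqrt{3x}\,e^{3d-x/8}\leq\alpha^{-1}e^{3d-x/16}\leq\alpha\,,$$
where we used $\sqrt{3x}\leq e^{x/16}$ for $x\geq48$. This share finishes betting at time $\tau+2^{k+1}\tau$. Since $2^k\tau\leq\max\{\tau,96(d+L)/\kappa\}\leq480n(1+d/L)$, this time is at most $961n(1+d/L)$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}\label{app:cube}
By affine invariance, it is enough to apply Proposition~\ref{prop:red} with $\X_0=[0,1]^{d-1}$. Let $q$ be the smallest prime that is at least $\log_2d$. Then $q\leq2\log_2d$ by Bertrand's postulate, and $q\leq d-1$. Let $B=\lfloor(d-1)/q\rfloor$ and $I=[B]\times[q-1]$, so that $D=B(q-1)\geq(d-1)/4\geq d/6$. We refer to $\{\beta\}\times[q-1]$ as the block $\beta$.

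Index $Bq$ of the coordinates by the pairs $(\beta,j)\in[B]\times\Ff$. In the remaining coordinates, let both $f$ and $\mu_0$ equal $1/2$. In the indexed ones, let $f((\beta,k),b)$ equal $1/q$ at $(\beta,j)$ for every $j\neq b$, and $0$ elsewhere. Let $\mu_0$ have all its indexed coordinates equal to
$$\nu=\frac1{qB}\Big(1-\frac1{2q}\Big)\,.$$
Under the prior, the maps $k\mapsto\theta_{(\beta,k)}$ are independent uniform injections from $[q-1]$ to $\Ff$. Let $\Ss$ consist of the sets that contain no whole block.

For (A), fix any $\theta\in\Ff^I$. A block has only $q-1$ indices, so $\theta$ omits some label $j_\beta$ on the block $\beta$. The function $w(x)=q\sum_\beta x_{\beta,j_\beta}$ equals $1$ at every $f(i,\theta_i)$, and $w(\mu_0)=1-1/(2q)$. So we can take $\varepsilon=1/(2q)$.

For (B), let $S\in\Ss$. Given $\theta_S$, the label omitted on the block $\beta$ is uniform among at least two candidates. Hence each label $j$ is used on that block with conditional probability $p\geq1/2$. The coordinate $(\beta,j)$ of $\bar f_S$ is $\frac1{qB}\big(1-\frac p{q-1}\big)\in[0,\nu]$. The same coordinate of $(D+1)\mu_0-D\bar f_S$ thus lies in $[\nu,(D+1)\nu]$, which is contained in $[0,1]$ because $D+1\leq qB$.

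For (C), a union bound over the blocks, and over the rounds at which their indices appear, bounds the probability of seeing a whole block by
$$B(N\gamma/D)^{q-1}\leq B\,4^{1-q}\leq2(d-1)/d^2\leq1/2\,.$$
Proposition~\ref{prop:red} now gives $N^\star(n)\geq n(1+D/L)/(240q)$ for all $n\geq80qL$.\qed

\subsection{Proof of Lemma~\ref{lem:omega}}\label{app:omega}
The second bound follows by applying Hoeffding's inequality to a fixed $C_\eta$, and letting $Q(C_\eta)$ tend to $\omega(Q)$.

For the first, given a finite set $U\subseteq\Z$, let $\Gamma(U)$ be the set of the points that conflict with no element of $U$, and let
$$\Delta(U)=\big\{z\in\Gamma(U):Q\big(\Gamma(U)\setminus\Gamma(U\cup\{z\})\big)\leq1/k\big\}\,.$$
The conflict relation is open, so membership of these sets is jointly Borel in $z$ and in the elements of $U$. We claim that
$$Q(\Delta(U))\leq\omega(Q)+2/k\,.$$
This is clear if $\Delta(U)$ is conflict-free. Otherwise, take two conflicting points $z,z'\in\Delta(U)$. By Lemma~\ref{lem:square}, the set $\Gamma(U\cup\{z,z'\})$ is conflict-free, and it is obtained from $\Gamma(U)\supseteq\Delta(U)$ by removing a mass of at most $2/k$.

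Now let $K\subseteq[n]$ index a conflict-free part of the sample, and write $Z_J=\{Z_j:j\in J\}$. Start from $J=\varnothing$ and, as long as some $i\in K$ has $Z_i\notin\Delta(Z_J)$, add it to $J$. Since $Z_K\subseteq\Gamma(Z_J)$ throughout, each step lowers $Q(\Gamma(Z_J))$ by more than $1/k$. The procedure therefore ends with $|J|<k$ and $Z_K\subseteq\Delta(Z_J)$.

There are at most $n^k$ subsets $J\subseteq[n]$ with $|J|<k$. Fix one, and condition on $(Z_j)_{j\in J}$. By the claim and Hoeffding's inequality, the number of $i\notin J$ with $Z_i\in\Delta(Z_J)$ exceeds $n(\omega(Q)+2/k+s)$ with probability at most $e^{-2ns^2}$. Outside the union of these events, every such $K$ has $|K|\leq k+n(\omega(Q)+2/k+s)$.\qed

\end{document}
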